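\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\rem}{\medskip\noindent{\it Remark. }}

\title{Parshin's conjecture and the weight homology of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
According to Parshin's conjecture, the higher $K$-groups of a smooth projective
variety $X$ over a finite field are torsion. Its part concerning cycles of
dimension $n$ is Conjecture $P(n)$, the vanishing of $CH_n(X,j)_\Q$ for $j>0$.
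Geisser \cite{geisser} analyzed it through a map $\pi$ from
$H_i^c(X,\Q(n))=CH_n(X,i-2n)_\Q$ to weight homology $H_i^W(X,\Q(n))$.
For a function field of transcendence degree $d$, the first theory vanishes
for $i<d+n$ and the second for $i>d+n$. His Conjectures $A(n)$ and $C(n)$ say
that the first and the second theory, respectively, are concentrated in degree
$d+n$, and Conjecture $B(n)$ says that $\pi$ is bijective in this degree.
His main theorem is that, under resolution of singularities, these three
conjectures together are equivalent to $P(n)$. Conjecture $C(0)$ follows
from a theorem of Jannsen \cite{jannsen}, whose proof is specific to
zero-cycles.

In this paper we remove resolution of singularities from Geisser's theorem,
and we prove Conjecture $C(n)$ in all but at most $n$ degrees, however large
$d$ is. The main step is an extension of Jannsen's theorem to cycles of every
dimension (Theorem \ref{vanishing}): if $K$ is a function field of
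transcendence degree $d$ over any perfect field of characteristic $p>0$, then
$$H_i^W(K,\Q(n))=0\qquad\text{for all $i<d$ and all $n$.}$$
To our knowledge this was not known for any $n>0$, even under resolution of
singularities. The improved equivalence is Theorem \ref{main}. It states,
unconditionally, that $P(n)$ holds if and only if $A(n)$ and $B(n)$ hold and
the weight homology of function fields vanishes in the range
\begin{equation}\label{range}
\max(d,2n+2)\leq i<d+n .
\end{equation}
It also reduces Parshin's conjecture to varieties of bounded dimension: for
$n\geq 0$, it is enough to prove $CH_n(X,j)_\Q=0$ when $\dim X\leq 2n+j+1$.

It is natural to ask whether the vanishing theorem extends to all of $C(n)$.
In the last section we show that it does not, and that the range \eqref{range}
is optimal. Over every algebraically closed field of characteristic $p$ other
than $\bar\F_p$, each triple $(d,i,n)$ satisfying \eqref{range} occurs for a
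function field with $H_i^W(K,\Q(n))\neq0$ (Theorem \ref{sharp}). Thus a proof
of any remaining degree of $C(n)$ has to use the nature of the base field.
Over finite fields we leave these degrees, and $P(n)$ itself, open.

Removing resolution of singularities is formal, given the weight complex
functor of Bondarko \cite{bondarkop} and the work of Kelly \cite{kelly} and
Kelly--Saito \cite{kellysaito}. The same d\'evissage was used by Bondarko
\cite[\S8.3]{bondarkodg} to show that Parshin's conjecture holds if and only
if this functor is an equivalence; see also Miyazaki \cite{miyazaki} for $n=0$.
The vanishing theorem needs geometry. Like Jannsen, we cut by hypersurfaces,
but ours have to contain the supports of given cycles and rational
equivalences, which can be arbitrarily singular. We first replace the support
by a universally homeomorphic scheme with small tangent spaces, and then apply
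the Bertini theorem of Kleiman--Altman \cite{kleimanaltman}. The idea of
lowering embedding dimension by a projection and Frobenius goes back, for
curves, to Cowsik--Nori \cite{cowsiknori}.

\section{Parshin's conjecture}
Let $k$ be a perfect field of characteristic $p>0$. Schemes are separated and
of finite type over $k$, and a function field is a finitely generated extension
of $k$. From now on all Chow groups and motives have rational coefficients.
We use the following properties of the motive with compact support $M^c(X)$ in
Voevodsky's category $DM_{gm}$. They are proved in \cite[\S4]{voevodsky}, and
without resolution of singularities in \cite[Ch.~5]{kelly}.

\begin{enumerate}[(M1)]
\item $M^c(X)$ is given by a complex of sheaves which is covariant for proper
maps and contravariant for open embeddings. If $Z\subseteq X$ is closed, then
the cone of $M^c(Z)\to M^c(X)$ maps isomorphically to $M^c(X-Z)$. We have
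$M^c(X\times Y)=M^c(X)\otimes M^c(Y)$, $M^c(\A^1)=\Q(1)[2]$, and
$M^c(X)=M(X)$ for proper $X$.
\item $\Hom(\Q(n)[i],M^c(X))\cong CH_n(X,i-2n)$, compatibly with proper
push-forward and restriction to open subsets.
\item For $U$ smooth of pure dimension $d$, we have
$M^c(U)\cong M(U)^*(d)[2d]$, compatibly with restriction to open subsets.
\end{enumerate}

By (M3), a morphism $f:U'\to U$ of smooth schemes of the same pure dimension
has a functorial pull-back $f^*:M^c(U)\to M^c(U')$. If $f$ is finite and
surjective, the transposed graph of $f$ shows that $f^*$ is split injective.

Let $W$ be the weight complex functor from $DM_{gm}$ to the bounded homotopy
category of Chow motives. It is exact, is the identity on Chow motives
\cite[\S3.2]{bondarkop}, and is compatible with tensor products \cite{aoki}.
For a motive $M$ and a fixed integer $n$, it induces a map of homological
functors
$$\pi:H_i(M):=\Hom(\Q(n)[i],M)\longrightarrow
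H_i^W(M):=\Hom\big(W(\Q(n)[i]),W(M)\big).$$
For $M=M^c(X)$ we denote the two groups by $H_i^c(X,\Q(n))$ and
$H_i^W(X,\Q(n))$, or by $H_i^c(X)$ and $H_i^W(X)$ if $n$ is clear. The second
group is the homology in degree $i-2n$ of $CH_n$ applied to the weight complex
of Gillet--Soul\'e \cite{gilletsoule}, see \cite{kellysaito}, so it is the group
considered in \cite{geisser}. For smooth projective $X$, it vanishes for
$i\neq 2n$, and $\pi$ is bijective for $i\leq 2n$.

Let $\E_d$ be the smallest class of motives which is closed under extensions
and direct summands, and contains $0$ and all $M(Y)[r]$ with $Y$ smooth
projective, $r\geq0$ and $\dim Y+r\leq d$.

\begin{lemma}\label{devissage}
If $\dim X\leq d$, then $M^c(X)\in\E_d$.
\end{lemma}

\begin{proof}
We use induction on $d$. Both $\E_{d-1}$ and $\E_{d-1}[1]$ lie in $\E_d$.
By (M1), the assertion is therefore unaffected by passing to $X_{red}$, or by
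removing or adding a closed subset of dimension less than $d$. By de Jong's
theorem \cite[Thm.~4.1]{dejong}, we may thus assume that $X$ is smooth and
connected, and receives a finite surjective map from a dense open subset $U$ of
a smooth projective variety. Then $M^c(U)\in\E_d$, and $M^c(X)$ is a direct
summand of it.
\end{proof}

\begin{proposition}\label{comparison}
Let $M\in\E_d$.
\begin{enumerate}[a)]
\item $H_i^W(M)=0$ unless $0\leq 2n\leq i\leq d+n$.
\item Let $J\geq0$, and assume that $CH_n(Y,j)=0$ for $0<j\leq J$ and all smooth
projective $Y$ of dimension at most $d$. Then $\pi:H_i(M)\to H^W_i(M)$ is
bijective for $i\leq 2n+J$ and surjective for $i=2n+J+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are clear for the generators $M(Y)[r]$. They pass to direct
summands and, by the five lemma, to extensions.
\end{proof}

The hypothesis of b) is empty for $J=0$. In particular $H_{2n}^W(X)=CH_n(X)$
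for all $X$.

For a function field $K$ of transcendence degree $d$, both theories are defined
as the colimit over the dense open subsets of a model of $K$. A class in
$H_i^c$ is supported in dimension at most $i-n$. Together with Proposition
\ref{comparison} this gives
\begin{equation}\label{trivial}
\begin{aligned}
H_i^c(K)&=0&&\text{for } i<d+n,\\
H_i^W(K)&=0&&\text{for } i>d+n \text{ and for } i<\min(d+n,2n+2).
\end{aligned}
\end{equation}
If $X$ is integral with function field $K$, then either theory has a long
exact sequence
\begin{equation}\label{generic}
\cdots\to H_{i+1}(K)\to\varinjlim_Z H_i(Z)\to H_i(X)\to H_i(K)\to\cdots,
\end{equation}
where $Z$ runs through the closed subsets different from $X$.

We can now recall the conjectures of \cite{geisser}. Here $k=\F_q$, and $K$
runs through all function fields, $d$ being the transcendence degree.

\medskip
\noindent{\bf Conjecture $P(n)$:}
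{\it $CH_n(X,j)=0$ for $j>0$ and $X$ smooth and projective.}

\smallskip
\noindent{\bf Conjecture $A(n)$:} {\it $H_i^c(K,\Q(n))=0$ for $i>d+n$.}

\smallskip
\noindent{\bf Conjecture $B(n)$:}
{\it $\pi:H_{d+n}^c(K,\Q(n))\to H_{d+n}^W(K,\Q(n))$ is bijective.}

\smallskip
\noindent{\bf Conjecture $C(n)$:} {\it $H_i^W(K,\Q(n))=0$ for $i<d+n$.}

\begin{proposition}\label{formal}
For every integer $n$, Conjecture $P(n)$ holds if and only if Conjectures
$A(n)$, $B(n)$ and $C(n)$ all hold.
\end{proposition}

\begin{proof}
By Lemma \ref{devissage} and Proposition \ref{comparison}b), $P(n)$ holds if and
only if $\pi$ is bijective for all schemes in all degrees. By \eqref{generic}
and Noetherian induction, this is the same as bijectivity for all function
fields. In view of \eqref{trivial}, bijectivity in degrees $i>d+n$, $i=d+n$ and
$i<d+n$ is $A(n)$, $B(n)$ and $C(n)$, respectively.
\end{proof}

\rem Geisser also characterizes $B(n)$ and $C(n)$ in terms of smooth projective
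varieties \cite[Prop.~3.3, 3.4]{geisser}, by inductions which require a smooth
projective model of $K$. These inductions now work without resolution. Indeed,
some finite extension $K'$ of $K$ has such a model, and by (M3) the map $\pi$
for $K$ is a retract of the map $\pi$ for $K'$.

\section{Weight homology}
The first three results of this section are geometric, and in them $k$ is
algebraically closed. For a scheme $Z$, let
$TZ=\operatorname{Spec}\operatorname{Sym}\Omega_{Z/k}$. Its closed points are
the pairs $(x,v)$ with $v$ in the Zariski tangent space $T_xZ$. Hence the set of
$x$ with $\dim T_xZ=e$ has dimension at most $\dim TZ-e$.

\begin{lemma}\label{pinch}
For every reduced scheme $Z$ of dimension at most $b$, there is a finite
universal homeomorphism $Z'\to Z$ with $\dim TZ'\leq 2b$.
\end{lemma}

\begin{proof}
Call a reduced scheme $Z_1$ with a finite universal homeomorphism $Z\to Z_1$ a
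\emph{pinching} of $Z$. Identifying the underlying spaces, we have
$\OO_Z^q\subseteq\OO_{Z_1}\subseteq\OO_Z$ for some power $q$ of $p$.
The sheaf $\OO_{Z_1}^{1/q}$ lies between $\OO_Z$ and $\OO_Z^{1/q}$, so it defines
a finite universal homeomorphism $Z'\to Z$. As $Z'$ is the base change of $Z_1$
by an automorphism of $k$, we have $\dim TZ'=\dim TZ_1$. It thus suffices to
find a pinching with $\dim TZ_1\leq 2b$.

Consider pairs $(Z_1,S)$, where $Z_1$ is a pinching and $S$ is a closed subset
with $\dim S<b$ and $\dim T(Z_1-S)\leq 2b$. One such pair is $Z$ with its
singular locus. Choose a pair with $S$ minimal, replace $Z$ by $Z_1$, and
suppose that $S\neq\emptyset$. Let $\eta$ be the generic point of a component
of $S$, of dimension $s<b$. Choose an affine neighborhood $V$ of $\eta$ meeting
no other component of $S$, and a closed embedding $V\subseteq\A^N$.

Put $c=2b-s>b$, and let $\lambda:\A^N\to\A^c$ be a general linear map. It is
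finite on $V$. Consider
\begin{align*}
\Delta&=\{(x,y)\in V\times V\mid x\neq y,\ \lambda(x-y)=0\},\\
\Theta&=\{(x,v)\in T(V-S)\mid v\neq0,\ \lambda(v)=0\}.
\end{align*}
Vanishing on a given non-zero vector imposes $c$ independent conditions on
$\lambda$. Hence
$$\dim\Delta\leq s,\qquad \dim\big(\Delta\cap(S\times V)\big)\leq s+b-c<s,
\qquad\dim\Theta\leq s.$$
The first projection of $\Delta$ is a constructible set of dimension at most $s$
which does not contain $\eta$, so its closure does not contain $\eta$ either.
The projection of $\Theta$ has dimension less than $s$, because $\Theta$ is
stable under scaling of $v$. Let $R\subseteq V$ be the closure of the union of
the two projections. Then $\eta\notin R$. Moreover $\eta$ is the only point of
$V$ above $\lambda(\eta)$, so $\lambda(\eta)\notin\lambda(R)$.

Let $V_0=V-\lambda^{-1}\lambda(R)$, and let $V_1$ be its image in
$\A^c-\lambda(R)$, with the reduced structure. The map $V_0\to V_1$ is finite and
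bijective on closed points, hence a universal homeomorphism. Outside $S$ it is
also unramified, hence an isomorphism. Along the image of $S$, the tangent
spaces of $V_1$ have dimension at most $c$. Since $s+c=2b$, we obtain
$\dim TV_1\leq 2b$.

Finally, let $\iota:V_0\to Z$ be the inclusion, and let $\OO'$ be the kernel of
$\OO_Z\to\iota_*(\OO_{V_0}/\OO_{V_1})$. For large $q$, this is a quasi-coherent,
hence coherent, $\OO_Z^q$-subalgebra of $\OO_Z$. It defines a pinching which
equals $V_1$ on $V_0$ and equals $Z$ outside $S$. This pinching and $S-V_0$
contradict the minimality of $S$.
\end{proof}

The next lemma is a form of the Bertini theorem of \cite{kleimanaltman}.

\begin{lemma}\label{bertini}
Let $Z\subseteq\PP^N$ be a closed subscheme such that $\mathcal I_Z(m-1)$ is
globally generated, and let $Q\subseteq\PP^N$ be smooth and closed, of pure
dimension greater than $\dim TZ$. Then a general hypersurface of degree $m$
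containing $Z$ meets $Q$ transversally.
\end{lemma}

\begin{proof}
Let $H=H^0(\PP^N,\mathcal I_Z(m))$. Failure of transversality at a point of
$Q-Z$ imposes $\dim Q+1$ conditions on $H$. At a point $x\in Q\cap Z$ with
$\dim T_xZ=e$, the differentials of the elements of $H$ span the annihilator of
$T_xZ$, so it imposes at least $\dim Q-e$ conditions. These points form a set of
dimension at most $\dim TZ-e<\dim Q-e$. Hence the bad pairs in $Q\times H$ do
not dominate $H$.
\end{proof}

If $Y$ is a scheme with closed subschemes $Y_1,\dots,Y_s$, we write
$Y_I=\bigcap_{a\in I}Y_a$ and $Y^{(r)}=\coprod_{\#I=r}Y_I$, so that $Y^{(0)}=Y$.
For a strict normal crossing divisor $D=\bigcup D_a$ on a smooth variety $X$,
and a scheme $Y$ over $X$, we take $Y_a$ to be the inverse image of $D_a$.

\begin{proposition}\label{factor}
Let $X$ be a smooth projective variety with a strict normal crossing divisor.
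Let $Z\subseteq X$ be reduced and closed of dimension at most $b$, and let
$\delta\geq 2b$. Then there are a projective scheme $Y$ of dimension $\delta$,
a morphism $g:Y\to X$, and a closed subscheme $Z'\subseteq Y$, such that $g$
induces a finite universal homeomorphism $Z'\to Z$, and $Y^{(a)}$ is smooth for
$0\leq a\leq\delta-2b$.
\end{proposition}

\begin{proof}
Take $Z'$ from Lemma \ref{pinch}. Being finite over $X$, it embeds over $X$ into
$X\times\PP^N$ for some $N>\delta$. Embed this product into a projective space,
and cut it successively by $\dim X+N-\delta$ general hypersurfaces of large
degree containing $Z'$. Let $\#I\leq\delta-2b$. Before each cut, the inverse
image of $X_I$ is by induction either empty, or smooth of pure dimension at
least $\delta+1-\#I>2b$. By Lemma \ref{bertini}, the next hypersurface meets it
transversally.
\end{proof}

From here on $k$ is again any perfect field of characteristic $p$. The point of
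the following lemma is that the strata carrying a cycle and its rational
equivalences need not be smooth.

\begin{lemma}\label{edge}
Let $Y$ be projective, with closed subschemes $Y_1,\dots,Y_s$, and let
$U=Y-\bigcup Y_a$. There is a map
$$H^W_{2n+r}(U,\Q(n))\longrightarrow H_r\big(CH_n(Y^{(\bullet)})\big),$$
compatible with push-forward along any morphism $Y'\to Y$ of projective
schemes, if $Y'_a$ is the inverse image of $Y_a$. It is surjective if $Y^{(a)}$
is smooth for $a\leq r-2$, and bijective if all $Y^{(a)}$ are smooth.
\end{lemma}

\begin{proof}
By (M1) and induction on $s$, the total complex of
$M^c(Y^{(0)})\gets M^c(Y^{(1)})\gets\cdots$, with alternating sums of
push-forwards as differentials, maps isomorphically to $M^c(U)$. Filtering it
gives a natural spectral sequence
$$E^1_{a,b}=H^W_b(Y^{(a)})\Rightarrow H^W_{a+b}(U).$$
The rows $b<2n$ vanish, and the row $b=2n$ is $CH_n(Y^{(\bullet)})$. We take the
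edge map to $E^2_{r,2n}$. For $j\geq2$, the target of the differential $d_j$
leaving this position is a subquotient of $H^W_{2n+j-1}(Y^{(r-j)})$, which is
zero if $Y^{(r-j)}$ is smooth. If all $Y^{(a)}$ are smooth, there is only one row.
\end{proof}

\begin{theorem}\label{vanishing}
Let $K$ be a function field of transcendence degree $d$ over $k$. Then
$H_i^W(K,\Q(n))=0$ for all $i<d$ and all $n$.
\end{theorem}

\begin{proof}
By Proposition \ref{comparison}a) and \eqref{trivial}, we may assume that
$n\geq0$ and $r:=i-2n\geq2$. Let $U$ be a smooth affine model of $K$, and let
$\beta\in H_i^W(U)$. We must show that $\beta$ vanishes on a dense open subset.

By \cite[Thm.~4.1]{dejong}, there is an alteration $f:X-D\to U$, with $X$ smooth
and projective and $D$ a strict normal crossing divisor. If $V\subseteq U$ is a
sufficiently small dense open subset, then $f^{-1}V$ lies in any given dense
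open subset of $X-D$ and is finite over $V$, so that $f^*$ is injective on
$H_i^W(V)$. We may therefore replace $\beta$ by $f^*\beta$ and assume $U=X-D$.

By Lemma \ref{edge}, $\beta$ is represented by an $n$-cycle $z$ on $X^{(r)}$
whose boundary is rationally trivial on $X^{(r-1)}$. Let $Z\subseteq X$ be the
union of the images of the support of $z$ and of the subvarieties occurring in
such a rational equivalence. Then $\dim Z\leq n+1$, and $z$ defines a closed
element $z_Z$ of degree $r$ in the complex $CH_n(Z^{(\bullet)})$.

We apply Proposition \ref{factor} over $\bar k$, with $b=n+1$ and $\delta=d-1$.
The hypothesis $i<d$ says precisely that
$$\delta-2b=d-2n-3\geq r-2.$$
The resulting $Z'\subseteq Y$ and $g$ are defined over a finite extension $k'$
of $k$, and we view them over $k$. Thus $\dim Y=d-1$, and $Y^{(a)}$ is smooth for
$a\leq r-2$.

A finite universal homeomorphism induces an isomorphism on rational Chow groups.
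Hence $CH_n(Z'^{(\bullet)})\to CH_n(Z_{k'}^{(\bullet)})$ is an isomorphism of
complexes. Lift the base change of $z_Z$ to $Z'$, and push it to $Y$. We obtain
a closed element $y$ of $CH_n(Y^{(\bullet)})$ with $g_*y=[k':k]\,z$. By Lemma
\ref{edge}, applied to $Y$ and to $X$, the class $\beta$ lies in the image of
$g_*:H_i^W(g^{-1}U)\to H_i^W(U)$. It therefore vanishes on $U-g(Y)$, which is
dense because $\dim Y<d$.
\end{proof}

\begin{proposition}\label{bounded}
Let $n\geq0$ and $J>0$. Assume that $CH_n(X,j)=0$ for $0<j\leq J$ and all smooth
projective $X$ with $\dim X\leq 2n+j+1$. Then $CH_n(X,j)=0$ for $0<j\leq J$ and
all smooth projective $X$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim X$. Put $i=2n+j$. We may assume that $X$ is
connected, with function field $K$, and that $d>i+1$. Then $H^W_{i+1}(K)=0$ by
Theorem \ref{vanishing}, and $H_i^W(X)=0$. So \eqref{generic} gives
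$\varinjlim_Z H_i^W(Z)=0$. Since $\dim Z<d$, the induction hypothesis and
Proposition \ref{comparison}b) show that $H_i^c(Z)\cong H_i^W(Z)$. As
$H_i^c(K)=0$ by \eqref{trivial}, a second use of \eqref{generic} gives
$H_i^c(X)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $k=\F_q$ and $n\geq0$. Without any assumption on resolution of
singularities, the following are equivalent:
\begin{enumerate}[a)]
\item Conjecture $P(n)$ holds.
\item Conjectures $A(n)$, $B(n)$ and $C(n)$ hold.
\item Conjectures $A(n)$ and $B(n)$ hold, and $H_i^W(K,\Q(n))=0$ whenever $K$ is
a function field of transcendence degree $d$ and $\max(d,2n+2)\leq i<d+n$.
\item For every $j>0$, we have $CH_n(X,j)=0$ for all smooth projective $X$ of
dimension at most $2n+j+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) $\Leftrightarrow$ b) is Proposition \ref{formal}. b) $\Leftrightarrow$ c)
follows from Theorem \ref{vanishing} and \eqref{trivial}. a) $\Leftrightarrow$
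d) is Proposition \ref{bounded}.
\end{proof}

\rem For $n<0$ weight homology is zero, and for $n=0$ the range in c) is empty.
In these cases $P(n)$ is equivalent to $A(n)$ and $B(n)$ alone. For $n=1$, all
that remains of $C(1)$ is the single group $H_d^W(K,\Q(1))$, for $d\geq4$.

\section{The case $n>0$}
In this section $k$ is algebraically closed of characteristic $p$, and
$k\neq\bar\F_p$. We determine all degrees in which the weight homology of a
function field can be non-zero. The essential case is $i=d=2n+2$, which we
translate into a question on higher Chow groups.

\begin{lemma}\label{induced}
Let $X$ be a connected smooth projective variety of dimension $d>n+1$, with
$H^W_{2n+2}(k(X),\Q(n))=0$. Then every $\alpha\in CH_n(X,1)$ is a sum of classes
$\Gamma_*\alpha'$, where $Y$ is connected, smooth and projective of dimension
less than $d$, $\alpha'\in CH_n(Y,1)$, and $\Gamma:M(Y)\to M(X)$ is a
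correspondence.
\end{lemma}

\begin{proof}
By \eqref{trivial} and \eqref{generic}, $\alpha$ comes from a class
$\alpha_Z\in H^c_{2n+1}(Z)$ with $\dim Z<d$, and after enlarging $Z$ we have
$\pi(\alpha_Z)=0$. The thick subcategory generated by the motives of smooth
projective varieties of dimension less than $d$ has a bounded weight structure,
whose heart consists of the direct summands of these motives
\cite[\S1.2]{bondarkososnilo}. By Lemma \ref{devissage}, $M^c(Z)$ lies in it and
has weights $\geq0$. A weight decomposition is thus a triangle
$$N\to M_0\to M^c(Z)\to N[1]$$
with $M_0$ in the heart and $N$ of weights $\geq0$. The motive $N$ is an iterated
extension of non-negative shifts of objects of the heart, so $\pi$ is injective
on $H_{2n}(N)$ by Proposition \ref{comparison}b). Hence $\alpha_Z$ maps to zero in
$H_{2n}(N)$, and comes from $H_{2n+1}(M_0)$.
\end{proof}

\subsection{A family of hypersurfaces}
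We construct a higher cycle whose boundary is an algebraic class existing only
on a special fiber. This is a standard way to produce indecomposable cycles;
for related examples over $\mathbb C$, see M\"uller-Stach \cite{mullerstach} and,
for even-dimensional hypersurfaces, Rosenschon--Saito \cite{rosenschonsaito}.

Let $n\geq1$, $m=n+1$, $d=2m$ and $e=d+2$. In $\PP^{d+1}$, with coordinates
$x_0,\dots,x_{m+1},y_1,\dots,y_m$, consider the linear subspaces
$$\Lambda=\{y_1=\dots=y_m=0\},\qquad P_a=\Lambda\cap\{x_a=0\}\quad(a=0,1),
\qquad L=P_0\cap P_1,$$
of dimensions $m+1$, $m$ and $m-1$. Let $S$ be the affine space over $\F_p$ of
forms $f$ of degree $e$ such that
$$f|_\Lambda\equiv t\,(x_0^e+x_1^e)\pmod{x_0x_1}$$
for some scalar $t$, which is a linear function on $S$. Let $S^\circ\subseteq S$
be the open set where the hypersurface $X_f$ is smooth. The hyperplane $t=0$
consists of all forms vanishing on $P_0\cup P_1$. Since
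$\dim T(P_0\cup P_1)=2m$, it meets $S^\circ$ by Lemma \ref{bertini}. Fix a prime
$l\neq p$, and let $\V$ be the lisse sheaf on $S^\circ$ whose stalks are the
primitive parts of $H^d(X_f,\Q_l)$.

\begin{lemma}\label{irreducible}
The class of $P_0-P_1$ is a non-zero element of the stalk of $\V(m)$ at every
geometric point of $S^\circ$ with $t=0$, and $\V$ is geometrically irreducible.
\end{lemma}

\begin{proof}
The class has degree zero, so it is primitive. Write
$(1+h)^m/(1+eh)=\sum a_jh^j$, where $h$ stands for the hyperplane class. The
normal bundle of $P_0$ in $X_f$ has Chern class $(1+h)^{m+1}/(1+eh)$, so
$P_0\cdot P_0=a_m+a_{m-1}$. The excess bundle of the intersection
$P_0\cap P_1=L$ is the quotient of its restriction to $L$ by $\OO(1)$, so
$P_0\cdot P_1=a_{m-1}$. Thus $P_0\cdot(P_0-P_1)=a_m=(1-e)^m\neq0$.

For irreducibility we use the method of second moments, as in \cite{katzmoments}.
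The trace of Frobenius on $\V$ at $f\in S^\circ(\F_q)$ is
$\tau(f)=\#X_f(\F_q)-\#\PP^d(\F_q)$; we define $\tau$ by this formula on all of
$S(\F_q)$. Fix $t\neq0$, and choose $f$ uniformly at random with this value of
$t$. The zeros of $f$ on $P_0\cup P_1$ are the points of $L$. There are
$$\nu=q^{2m+1}+\dots+q^{m+1}-q^m$$
rational points outside $P_0\cup P_1$. The values of $f$ at any two of them are
independent and uniformly distributed, because forms of degree $e$ vanishing on
$P_0\cup P_1$ can take arbitrary values at two such points. Hence $\tau$ has mean
$\#L(\F_q)+\nu/q-\#\PP^d(\F_q)=-q^{m-1}$ and variance at most $\nu/q$. With
$S'=S^\circ\cap\{t\neq0\}$, we get
$$q^{-d-\dim S}\sum_{f\in S'(\F_q)}\tau(f)^2\leq 1+O(q^{-1}).$$
The sheaf $\V\cong\V^\vee(-d)$ is pure of weight $d$, hence geometrically
semisimple \cite[3.4.1]{deligne}. By the trace formula for $\V\otimes\V$ and
\cite[3.3.1]{deligne}, the limit superior of the left side, as $q$ runs through
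the powers of $p$, is the dimension of the space of geometric endomorphisms of
$\V$. This dimension is therefore one.
\end{proof}

Let $H(f)$ be the Hasse invariant, that is, the coefficient of
$(\prod x_a\prod y_b)^{p-1}$ in $f^{p-1}$. It is not identically zero on $S$,
since it equals $1$ at $f=\prod x_a\prod y_b$. By the congruence formula
\cite{katzcongruence},
\begin{equation}\label{hasse}
\#X_f(\F_q)\not\equiv1\pmod p\qquad\text{if } H(f)\neq0.
\end{equation}

Let $T$ be the intersection of $S^\circ$ with a general line in $S$ over
$\bar\F_p$. Then $t$ is a coordinate on $T$, the point $t=0$ belongs to $T$, and
$H$ does not vanish identically on $T$. Moreover $\V|_T$ is irreducible. Indeed,
the geometric monodromy group of $\V$ has an open Frattini subgroup
\cite[\S10.6]{serre}. The corresponding finite \'etale cover of $S^\circ$ stays
connected over a general line \cite[Thm.~6.3]{jouanolou}, so the monodromy group
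is unchanged on $T$.

Let $\X\to T$ be the family of hypersurfaces, and let $X$ be its generic fiber
over an algebraic closure $k_1$ of $\bar\F_p(t)$. We fix an embedding
$k_1\subseteq k$, and write $V$ for the primitive part of $H^d(X,\Q_l)$.

\begin{lemma}\label{coniveau}
Let $Y$ be connected, smooth and projective over $k_1$, of dimension $d-c<d$.
For every correspondence $\Gamma:M(Y)\to M(X)$, the composition
$H^{d-2c}(Y,\Q_l(-c))\to H^d(X,\Q_l)\to V$ is zero.
\end{lemma}

\begin{proof}
The span of the images of all these maps is stable under the Galois group of
$\bar\F_p(t)$, so it is $0$ or $V$. If it is $V$, then finitely many pairs
$(Y,\Gamma)$ suffice. They spread out over a curve $T_1$ dominating $T$, and all
data are defined over a finite field. At an $\F_q$-point of $T_1$ with image
$f$, every Frobenius eigenvalue of $\V$ is then $q$ times an algebraic integer.
So $q$ divides $\tau(f)$. At a point with $H(f)\neq0$, this contradicts
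\eqref{hasse}.
\end{proof}

\begin{proposition}\label{example}
We have $H^W_{2n+2}(k(X),\Q(n))\neq0$.
\end{proposition}

\begin{proof}
Consider the divisor $E=\X\cap(\Lambda\times T)$ on $\Lambda\times T$. Its
equation restricts to $t\,x_{1-a}^e$ on $P_a\times T$, so
$E\cdot(P_a\times T)=P_a\times\{0\}+e\,(L\times T)$. The divisor of $x_0/x_1$ on
$E$ is therefore $(P_0-P_1)\times\{0\}$. Let $\X'$ be the restriction of $\X$ to
$T'=T-\{0\}$. By localization, there is a class $\alpha\in CH^{m+1}(\X',1)$ with
boundary $P_0-P_1$. It restricts to a class $\alpha_X\in CH_n(X,1)$.

We use the $l$-adic cycle class map on higher Chow groups, which is compatible
with correspondences and localization; see \cite[\S7.2]{cisinskideglise}. We
suppress Tate twists. The fibers of $\X'$ have no odd cohomology, and $T'$ is an
affine curve over $\bar\F_p$. By the Leray spectral sequence, the class of
$\alpha$ in $H^{d+1}(\X',\Q_l)$ thus defines an element $\xi\in H^1(T',\V)$.
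Up to sign, its residue at $0$ is the class of $P_0-P_1$, which is non-zero by
Lemma \ref{irreducible}. Under a finite cover the residue is multiplied by a
ramification index. So $\xi$ remains non-zero on every smooth curve dominating
$T'$.

Suppose that the group in the proposition vanishes. By Lemma \ref{induced},
$\alpha_X$ becomes a sum of classes $\Gamma_*\alpha'$ over $k$. Spreading out over
a $k_1$-variety and specializing to a closed point, we get such an expression
over $k_1$. It extends to an expression for $\alpha$ over a smooth connected
affine curve $T_1$ dominating $T'$.

Consider one summand. It involves a smooth projective family
$\rho:\mathcal Y\to T_1$ of relative dimension $d-c<d$, and a class
$\alpha'\in CH^w(\mathcal Y,1)$ with $w=m+1-c$. On a closed fiber, the cycle class
of $\alpha'$ lies in $H^{2w-1}(-,\Q_l(w))$, which has weight $-1$. It is fixed by
a power of Frobenius, hence it is zero. Consequently the class of $\alpha'$ lies
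in the step $H^1(T_1,R^{d-2c}\rho_*\Q_l)$ of the Leray filtration. Relative
correspondences respect this filtration, so the contribution of the summand to
$\xi$ is in the image of
$$H^1(T_1,R^{d-2c}\rho_*\Q_l)\longrightarrow H^1(T_1,\V).$$
The underlying map of lisse sheaves is zero by Lemma \ref{coniveau}. Thus $\xi$
vanishes on $T_1$, a contradiction.
\end{proof}

\begin{theorem}\label{sharp}
Let $k\neq\bar\F_p$ be algebraically closed of characteristic $p$, and let
$n,d\geq0$. There is a function field $K$ of transcendence degree $d$ over $k$
with $H_i^W(K,\Q(n))\neq0$ if and only if
$$i=d+n\geq 2n\qquad\text{or}\qquad\max(d,2n+2)\leq i<d+n.$$
In particular, the analog of Conjecture $C(n)$ over $k$ is false for every $n>0$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{comparison}a), \eqref{trivial} and
Theorem \ref{vanishing}.

For the converse, let $U$ be a model of a function field $K$, and let
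$Z\subseteq U\times\A^1$ be closed and finite over $U$. The inclusion factors
through a section of $Z\times\A^1\to Z$, which a translation turns into the zero
section. Since $\Hom(\Q,M^c(\A^1))=CH_0(\A^1)=0$, the map
$M^c(Z)\to M^c(U\times\A^1)$ is zero. In the colimit over $U$ and $Z$,
localization therefore gives short exact sequences
$$0\to H^W_{i-2}(K,\Q(n-1))\to H_i^W(K(u),\Q(n))\to
\bigoplus_xH^W_{i-1}(K(x),\Q(n))\to0,$$
where $u$ is a variable and $x$ runs through the closed points of $\A^1_K$.
So if a triple $(d,i,n)$ occurs for a non-zero group, then so do
$(d+1,i+1,n)$ and $(d+1,i+2,n+1)$.

Starting from $(0,0,0)$, these two operations give all triples with
$i=d+n\geq2n$. Now let $\max(d,2n+2)\leq i<d+n$, and put $n_0=d+n-i\geq1$.
By Proposition \ref{example}, the triple $(2n_0+2,2n_0+2,n_0)$ occurs. Applying
the first operation $i-2n-2$ times and the second $i-d$ times, we reach $(d,i,n)$.
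\end{proof}

\end{document}
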